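\documentclass[a4paper,12pt]{article}
\usepackage[textwidth=145mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ELH}{E_{\mathrm{LH}}}

\begin{document}

\title{Error exponents of multiple-access channels beyond single-letter random coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article answers in the negative the question of whether the best known random coding exponent for discrete memoryless multiple-access channels, due to Liu and Hughes, is tight near capacity. Under a nondegeneracy condition on the optimal input law, the exponent is shown to be suboptimal arbitrarily close to the sum capacity whenever the channel is symmetric in its two users or has a small output alphabet. This covers the binary adder channel. For an open set of channels with binary inputs and output, the loss is a constant factor, which can be arbitrarily large, and the constant-composition inner bound on second-order coding rates is suboptimal as well. Further results include a family of channels whose reliability function is determined exactly on an open set of rate pairs, where it strictly exceeds the Liu--Hughes exponent. The better codes correlate pairs of letters, positively for one user and negatively for the other.
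\end{abstract}

\noindent\textbf{Keywords:} multiple-access channel, reliability function, random coding exponent, sphere packing, channel dispersion, binary adder channel

\tableofcontents

\section{Introduction}

A multiple-access channel (MAC) carries the messages of two senders, who cannot cooperate, to one receiver. Its capacity region has long been known \cite{Ahlswede,Liao}. Inside this region, the error probability of the best codes decays exponentially in the block length, and the rate of decay is called the reliability function. For a single sender, a classical theorem states that the reliability function equals the random coding exponent at all rates between a critical rate and the capacity \cite{SGB,Gallager68}.

Random coding exponents for the MAC were derived in \cite{SlepianWolf,Gallager85,PokornyWallmeier}, and the strongest such bound is due to Liu and Hughes \cite{LiuHughes}. At low rates it can be improved by expurgation \cite{NazariLower} and by linear codes \cite{HaimKochmanErez}. At high rates no improvement appears to be known, but the available upper bounds \cite{Haroutunian,NazariUpper} do not match it in general. For the continuous-time Poisson MAC, random coding is known to be optimal \cite{BrossBurnashevShamai}. Whether the Liu--Hughes exponent is tight near capacity for discrete channels has remained open.

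A parallel question concerns second-order coding rates at a fixed error probability. The best known inner bound uses constant-composition codes \cite{Scarlett}, improving on \cite{TanKosut}, and a converse of the right order was proved in \cite{Kosut}. Recent work shows that this inner bound gives the correct second-order weighted sum rate under additional conditions on the channel, and also for the binary adder channel \cite{WeightedSum}. The Gaussian MAC is treated in \cite{TanCorner,TanFace}.

The difficulty is visible in a small example. Let the inputs be $x,y\in\{-1,1\}$, and let a hidden fair coin decide which of them is delivered. Uniform inputs are optimal, and a channel use then conveys one bit if $x=y$ and nothing otherwise. The information conveyed by a pair of random codewords therefore fluctuates with the number of positions in which they agree. Fixing the compositions of the codewords does not remove these fluctuations. Suppose, however, that the senders use blocks of the form
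\begin{equation}
 \label{eq:Pair}
 (x,x')=(a,a), \qquad (y,y')=(b,-b),
\end{equation}
where $a,b$ are independent uniform signs. Every pair of codewords now agrees in exactly half of the positions. The two correlations cancel at the receiver, so that the outputs remain independent and uniform. The fluctuations have disappeared at no cost in sum rate.

\subsection{Main contributions}

This article shows that the above cancellation is a general phenomenon. Call the users \emph{confounded} if a small change in the input law of one user can be hidden from the receiver, to first order, by a change in the input law of the other. For a nondegenerate channel with confounded users, the reliability function strictly exceeds the Liu--Hughes exponent at rates arbitrarily close to the sum capacity (Theorem~\ref{the:General}). If the output is binary, then the users are always confounded, the two exponents differ by a constant factor (Theorem~\ref{the:Binary}), and the second-order inner bound of \cite{Scarlett} is not tight (Theorem~\ref{the:SecondOrder}).

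For a noisy version of the above example, we also prove a matching upper bound (Theorem~\ref{the:Converse}). It gives the exact leading term of the reliability function at equal rates (Theorem~\ref{the:Switch}). For the same channel in parallel with a modulo-two adder, it gives the reliability function exactly on an open set of rate pairs (Theorem~\ref{the:Exact}). In both cases, the Liu--Hughes exponent is too small by a factor that is unbounded as the noise vanishes.

Some ingredients are borrowed. The code pair \eqref{eq:Pair} is the extremal example in the constant-distance problem of \cite{AhlswedeElGamalPang}, and it is a discrete analogue of orthogonal signalling. Two-letter extensions have been used to refute single-letter bounds in other problems, for example in \cite{NairXiaYazdanpanah}. Our upper bound combines the usual change of measure with a spectral splitting of a codebook, of the kind used for the Gaussian MAC in \cite{TanCorner}.

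\subsection{Outline}

Section~\ref{sec:Preliminaries} fixes notation and recalls the random coding bounds. Section~\ref{sec:Suboptimality} states the suboptimality theorems, and Section~\ref{sec:Exact} the exact formulas. Section~\ref{sec:Applications} applies the results to the binary adder channel and to an open set of binary channels. The longer proofs are collected in Section~\ref{sec:Proofs}, and Section~\ref{sec:Conclusions} lists what remains open.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Channels and codes}

A \emph{channel} is a stochastic matrix $W(z|x,y)$ with finite input alphabets $\cX,\cY$, each of size at least two, and a finite output alphabet $\cZ$. Every output is assumed to be possible for some input pair. Logarithms are natural.

Let $\epsilon_n(R_1,R_2)$ be the least average error probability of a code for $n$ memoryless uses of $W$, with $M_j=\lceil e^{nR_j}\rceil$ equiprobable messages for user $j$. The lower and upper \emph{reliability functions} are
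\[
 E=\liminf_{n\to\infty}\frac{-\log\epsilon_n(R_1,R_2)}{n},
 \qquad
 \bar E=\limsup_{n\to\infty}\frac{-\log\epsilon_n(R_1,R_2)}{n}.
\]

An \emph{input law} always means a product law $P=p\otimes q$ on $\cX\times\cY$. It induces an output law $P_Z$ and an information density $i=\log(W(Z|X,Y)/P_Z(Z))$. We write
\[
 I(P)=\Ex\, i, \quad V(P)=\Var i, \quad I_1(P)=I(X;Z|Y), \quad I_2(P)=I(Y;Z|X).
\]
The \emph{sum capacity} is $C=\max_P I(P)$. Throughout,
\[
 R=R_1+R_2, \qquad \delta=C-R.
\]
Let $R^\circ=(R_1^\circ,R_2^\circ)$ satisfy $R_1^\circ+R_2^\circ=C$. A statement holds \emph{near $R^\circ$} if it holds for all rate pairs with $\delta>0$ in some neighbourhood of $R^\circ$. In such statements, $o(1)$ refers to the limit $(R_1,R_2)\to R^\circ$ with $\delta>0$.

\subsection{Gallager functions}

For $\rho\in[0,1]$ and an input law $P=p\otimes q$, let
\begin{align*}
 G(\rho,P)&=-\log\sum_z\Big(\sum_{x,y}p(x)q(y)W(z|x,y)^{\frac1{1+\rho}}\Big)^{1+\rho},\\
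 G_1(\rho,P)&=-\log\sum_{y,z}q(y)\Big(\sum_{x}p(x)W(z|x,y)^{\frac1{1+\rho}}\Big)^{1+\rho},
\end{align*}
and define $G_2$ like $G_1$ with the users exchanged. These functions are concave in $\rho$, vanish at $\rho=0$, and have derivatives $I(P),I_1(P),I_2(P)$ there \cite[Section 5.6]{Gallager68}. They are additive over parallel channels with independent inputs. Differentiating twice gives
\begin{equation}
 \label{eq:Taylor}
 G(\rho,P)=\rho I(P)-\tfrac12\rho^2V(P)+\rho^3K(\rho,P).
\end{equation}
Here $K$ is smooth in $\rho$, and $I,V,K$ are smooth in all their arguments on the set where $P$ has full support.

Gallager's coding theorem \cite{Gallager85} states that for all $P$ and all $\rho,\rho_1,\rho_2\in[0,1]$, there is a code for $n$ uses of $W$ with error probability at most
\[
 e^{-n(G(\rho,P)-\rho R)}+\sum_{j=1,2}e^{-n(G_j(\rho_j,P)-\rho_jR_j)}.
\]
It can be applied to the $L$-fold channel $W^{\otimes L}$, for which an input law is a product of arbitrary laws on $\cX^L$ and $\cY^L$. Fewer than $L$ channel uses are left over, so that every input law $P$ of $W^{\otimes L}$ gives
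\begin{equation}
 \label{eq:Gallager}
 E\ge\min\Big\{\max_{\rho}\Big(\frac{G(\rho,P)}L-\rho R\Big),\
 \min_{j=1,2}\max_\rho\Big(\frac{G_j(\rho,P)}L-\rho R_j\Big)\Big\}.
\end{equation}
All maxima over $\rho$ are taken over $[0,1]$.

\subsection{The Liu--Hughes exponent}

Let $U$ be a finite time-sharing variable, and fix a law $P_UP_{X|U}P_{Y|U}$. Let $Q$ range over the laws of $(U,X,Y,Z)$ that have the same $(U,X)$ and $(U,Y)$ marginals as this law. Put
\[
 A(Q)=D(Q_{Z|UXY}\|W\,|\,Q_{UXY})+I_Q(X;Y|U)
\]
and
\begin{align*}
 E^{(1)}&=\min_Q\big\{A(Q)+\big(I_Q(X;Y,Z|U)-R_1\big)_+\big\},\\
 E^{(2)}&=\min_Q\big\{A(Q)+\big(I_Q(Y;X,Z|U)-R_2\big)_+\big\},\\
 E^{(3)}&=\min_Q\big\{A(Q)+\big(I_Q(X;Y|U)+I_Q(X,Y;Z|U)-R\big)_+\big\}.
\end{align*}
The \emph{Liu--Hughes exponent} $\ELH$ is the supremum of $\min_jE^{(j)}$ over all such laws $P_UP_{X|U}P_{Y|U}$. It satisfies $E\ge\ELH$ \cite{LiuHughes}. We only need the following upper bound on it, which follows from a standard duality argument.

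\begin{proposition}
\label{the:LH}
Let $F(\rho)=\max_PG(\rho,P)$, the maximum being over input laws of $W$. Then
\[
 \ELH\le E_*(R):=\max_\rho\,(F(\rho)-\rho R).
\]
\end{proposition}
\begin{proof}
Section~\ref{sec:ProofLH}.
\end{proof}

\subsection{Regular channels}

We call $W$ \emph{regular} if there are an input law $P^*=p^*\otimes q^*$ with full support and a constant $\kappa_0>0$ such that
\begin{equation}
 \label{eq:Regular}
 I(P)\le C-\kappa_0|P-P^*|^2 \qquad\text{for all input laws $P$}.
\end{equation}
Equivalently, $I$ has a unique maximiser, which is an interior point with a negative definite Hessian. For a regular channel, we write $V^*=V(P^*)$, and unmarked expectations refer to $P^*$. A pair $R^\circ$ is called an \emph{inner point} of the sum-rate face if
\[
 R_1^\circ+R_2^\circ=C, \qquad R_1^\circ<I_1(P^*), \qquad R_2^\circ<I_2(P^*).
\]
Both of its coordinates are then positive.

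Let $d(x,y)=D(W(\cdot|x,y)\|P_Z^*)$. For every input law $P$,
\begin{equation}
 \label{eq:Golden}
 I(P)=\Ex_P\,d(X,Y)-D(P_Z\|P_Z^*).
\end{equation}
The last term has zero gradient at the interior maximiser $P^*$. Therefore,
\begin{equation}
 \label{eq:KKT}
 \Ex\, d(x,Y)=\Ex\, d(X,y)=C \qquad\text{for all $x,y$}.
\end{equation}

\section{Suboptimality of single-letter random coding}
\label{sec:Suboptimality}

Section~\ref{sec:Confounding} introduces the condition under which random coding can be improved. Its consequences for error exponents are given in Section~\ref{sec:Exponents}, and those for second-order rates in Section~\ref{sec:SecondOrder}.

\subsection{Confounded users}
\label{sec:Confounding}

The users of a regular channel are \emph{confounded} if there are functions $f\colon\cX\to\mathbb R$ and $g\colon\cY\to\mathbb R$, not both zero, such that
\begin{equation}
 \label{eq:Confounded}
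 \Ex f(X)=\Ex g(Y)=0, \qquad \Ex[f(X)|Z]=\Ex[g(Y)|Z].
\end{equation}
Given such a pair, we write
\begin{gather*}
 \phi(Z)=\Ex[f(X)|Z], \qquad \psi(Z)=\Ex[f(X)g(Y)|Z],\\
 \gamma=\Ex[f(X)g(Y)d(X,Y)].
\end{gather*}
Both $\phi(Z)$ and $\psi(Z)$ have mean zero.

\begin{proposition}
\label{the:Confounded}
The users of a regular channel are confounded in each of the following cases:
\begin{enumerate}
\item[(i)] $|\cZ|\le|\cX|+|\cY|-2$. This holds whenever the output is binary.
\item[(ii)] $\cX=\cY$ and $W(z|x,y)=W(z|y,x)$ for all $x,y,z$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The linear map $(f,g)\mapsto\Ex[f(X)-g(Y)|Z]$ sends the pairs of centred functions, a space of dimension $|\cX|+|\cY|-2$, into a space of dimension $|\cZ|-1$. It therefore has a nonzero kernel.

(ii) Uniqueness of the maximiser gives $p^*=q^*$. Hence \eqref{eq:Confounded} holds whenever $f=g$ is centred.
\end{proof}

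\begin{proposition}
\label{the:Gamma}
If the users of a regular channel are confounded, then $\gamma>0$, $V^*>0$, and $\phi\ne0$. Moreover, the sum-rate face has inner points.
\end{proposition}
\begin{proof}
For small $s,t$, consider the input law $P=p^*(1+sf)\otimes q^*(1+tg)$. By \eqref{eq:KKT} and \eqref{eq:Confounded},
\[
 \Ex_P\,d=C+st\gamma, \qquad P_Z=P_Z^*\,\big(1+(s+t)\phi+st\psi\big).
\]
With $t=-s$, formula \eqref{eq:Golden} gives $I(P)=C-s^2\gamma+O(s^4)$, so that $\gamma>0$ by \eqref{eq:Regular}. In particular, $f\ne0$ and $d$ is not constant. Hence $V^*\ge\Var d(X,Y)>0$. If $\phi=0$, then $t=0$ gives $I(P)=C$ for all small $s$, contradicting \eqref{eq:Regular}.

Finally, if $X$ and $Y$ were conditionally independent given $Z$, then we would have $0=\Ex[f(X)g(Y)]=\Ex\phi(Z)^2$, which is false. Therefore $I_1(P^*)+I_2(P^*)-C=I(X;Y|Z)>0$, and inner points exist.
\end{proof}

\subsection{Error exponents}
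\label{sec:Exponents}

The next result shows that the Liu--Hughes exponent is not tight in any neighbourhood of an inner point.

\begin{theorem}
\label{the:General}
Let $W$ be a regular channel with confounded users, and let $R^\circ$ be an inner point of the sum-rate face. Then there is a constant $\kappa>0$ such that
\[
 E\ge\ELH+\kappa\delta^3 \qquad\text{near $R^\circ$}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofGeneral}.
\end{proof}

For a binary output, the gain is of the same order as the exponent itself.

\begin{theorem}
\label{the:Binary}
Let $W$ be a regular channel with a binary output, and let $R^\circ$ be an inner point of the sum-rate face. Then there is a number $V'\in(0,V^*)$ such that near $R^\circ$,
\[
 E\ge(1+o(1))\frac{\delta^2}{2V'},
 \qquad
 \ELH\le(1+o(1))\frac{\delta^2}{2V^*}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofBinary}.
\end{proof}

\subsection{Second-order rates}
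\label{sec:SecondOrder}

Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}
\label{the:SecondOrder}
Let $W,R^\circ,V'$ be as in Theorem~\ref{the:Binary}. Let $\epsilon\in(0,\frac12)$ and $a>\sqrt{V'}\,\Phi^{-1}(1-\epsilon)$. Then for all large $n$, there is a code of length $n$ with error probability at most $\epsilon$ and
\[
 M_j=\big\lceil\exp\big(nR_j^\circ-\tfrac12a\sqrt n\big)\big\rceil, \qquad j=1,2.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofBinary}.
\end{proof}

\begin{remark}
The sum-rate dispersion in the inner bound of \cite{Scarlett} is $\Var i-\Var\Ex[i|X]-\Var\Ex[i|Y]$, averaged over a time-sharing variable. For a regular channel, only $P^*$ attains the sum capacity, and by \eqref{eq:KKT} this dispersion equals $V^*$. That bound therefore requires $a\ge\sqrt{V^*}\,\Phi^{-1}(1-\epsilon)$. Theorem~\ref{the:SecondOrder} shows that it is not tight, so that the second-order converse of \cite{WeightedSum} cannot be extended to all channels.
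\end{remark}

\section{Exact reliability functions}
\label{sec:Exact}

This section treats two families for which the gain can be computed. Section~\ref{sec:Channels} defines them, Section~\ref{sec:Upper} gives an upper bound, and Section~\ref{sec:Formulas} gives the resulting formulas.

\subsection{The random switch}
\label{sec:Channels}

For $0<\theta\le1$ and $x,y,z\in\{-1,1\}$, define
\[
 S_\theta(z|x,y)=\frac12\Big(1+\theta z\frac{x+y}2\Big),
 \qquad
 A_\theta(z|x,y)=\frac12(1+\theta zxy).
\]
The \emph{random switch} $S_\theta$ selects one of its inputs by a fair coin and sends it through a binary symmetric channel (BSC) with crossover probability $\frac{1-\theta}2$. The \emph{modulo-two adder} $A_\theta$ sends the product $xy$ through the same BSC. Their parallel combination $S_\theta\otimes A_\theta$ has four inputs for each user and four outputs.

For $|u|\le1$, let
\[
 J(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}.
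\]
The series shows that
\begin{equation}
 \label{eq:J}
 \tfrac12u^2\le J(u)\le u^2\log2, \qquad J(\theta/2)<\tfrac14J(\theta).
\end{equation}
The capacity and the dispersion of the BSC are
\[
 c=J(\theta), \qquad v=\frac{1-\theta^2}4\log^2\frac{1+\theta}{1-\theta},
\]
with $v=0$ for $\theta=1$. Its Gallager function and random coding exponent are
\begin{gather*}
 e(\rho)=\rho\log2-(1+\rho)\log\Big[\Big(\frac{1+\theta}2\Big)^{\frac1{1+\rho}}+\Big(\frac{1-\theta}2\Big)^{\frac1{1+\rho}}\Big],\\
 E_B(R)=\max_\rho\,(e(\rho)-\rho R).
\end{gather*}

\begin{proposition}
\label{the:SwitchRegular}
The channel $S_\theta$ is regular, $P^*$ is uniform, and
\[
 C=\frac c2, \qquad V^*=\frac v2+\frac{c^2}4, \qquad I_1(P^*)=I_2(P^*)>\frac c4.
\]
The sum capacity of $S_\theta\otimes A_\theta$ is $3c/2$.
\end{proposition}
\begin{proof}
For an input law with means $\alpha$ and $\beta$, we obtain from \eqref{eq:J} that
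\begin{equation}
 \label{eq:SwitchInfo}
 \begin{aligned}
 I(P)&=\frac c2(1+\alpha\beta)-J\Big(\theta\frac{\alpha+\beta}2\Big)\\
 &\le\frac c2-\frac{\theta^2-c}8(\alpha+\beta)^2-\frac c8(\alpha-\beta)^2.
 \end{aligned}
\end{equation}
Since $0<c<\theta^2$, the channel is regular and $C=c/2$. Under uniform inputs, $i$ has mean $c$ and variance $v$ given $X=Y$, and $i=0$ otherwise. This gives $V^*$. Furthermore, $I_j(P^*)=c/2-J(\theta/2)>c/4$ by \eqref{eq:J}. The mutual information of the parallel channel is at most the sum of those of its components, hence at most $c/2+c$, with equality for uniform inputs.
\end{proof}

\subsection{An upper bound}
\label{sec:Upper}

\begin{theorem}
\label{the:Converse}
Let $0<\theta<1$. Put $w=\frac12$ for the channel $S_\theta$ and $w=\frac32$ for the channel $S_\theta\otimes A_\theta$, so that $C=wc$. There is a $\delta_0>0$ such that
\[
 \bar E\le wE_B(R/w) \qquad\text{whenever } 0<\delta<\delta_0.
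\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofConverse}.
\end{proof}

\subsection{Matching formulas}
\label{sec:Formulas}

\begin{theorem}
\label{the:Switch}
Let $W=S_\theta$ with $0<\theta<1$, and let $R^\circ=(c/4,c/4)$. Near $R^\circ$, both $E$ and $\bar E$ equal $(1+o(1))\,\delta^2/v$, whereas
\[
 \ELH\le(1+o(1))\frac{\delta^2}{v+c^2/2}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofExact}.
\end{proof}

\begin{theorem}
\label{the:Exact}
Let $W=S_\theta\otimes A_\theta$ with $0<\theta<1$. Let $R_1^\circ+R_2^\circ=3c/2$ and $\max_jR_j^\circ<5c/4$. Then near $R^\circ$,
\begin{equation}
 \label{eq:Exact}
 E=\bar E=\frac32E_B\Big(\frac23(R_1+R_2)\Big).
\end{equation}
This equals $(1+o(1))\,\delta^2/(3v)$, whereas
\[
 \ELH\le(1+o(1))\frac{\delta^2}{3v+c^2/2}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ProofExact}.
\end{proof}

\begin{remark}
In the two theorems, the ratio $E/\ELH$ is asymptotically at least $1+c^2/(2v)$ and $1+c^2/(6v)$, respectively. Both numbers tend to infinity as $\theta\to1$. For the noiseless switch $S_1$, the lower bound in the proof of Theorem~\ref{the:Switch} gives $E/\delta^2\to\infty$, while $\ELH=O(\delta^2)$.
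\end{remark}

\section{Applications}
\label{sec:Applications}

Section~\ref{sec:Adder} applies the general theorem to the binary adder channel. Section~\ref{sec:Open} shows that the constant-factor gain does not depend on any symmetry.

\subsection{The binary adder channel}
\label{sec:Adder}

The binary adder channel has inputs $x,y\in\{-1,1\}$ and output $z=x+y$.

\begin{theorem}
\label{the:Adder}
For the binary adder channel, let $R_1^\circ+R_2^\circ=\frac32\log2$ and $\max_jR_j^\circ<\log2$. Then near $R^\circ$,
\[
 E\ge\ELH+(1+o(1))\frac{\delta^3}{\log^22}.
\]
\end{theorem}
\begin{proof}
Relative to the output law of uniform inputs, $d(x,y)=\frac12(3+xy)\log2$. Consider an input law with means $\alpha,\beta$. The output of $S_1$ is a randomised function of $x+y$, so that data processing gives $D(P_Z\|P_Z^*)\ge J(\frac{\alpha+\beta}2)$. By \eqref{eq:Golden}, the difference $I(P)-\frac32\log2$ is therefore at most the corresponding difference in \eqref{eq:SwitchInfo} with $\theta=1$. Hence the channel is regular with uniform $P^*$, and $I_j(P^*)=\log2$.

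The functions $f(x)=x$ and $g(y)=y$ satisfy \eqref{eq:Confounded}, with $\psi(Z)=XY$, $\gamma=\frac12\log2$, and $V^*=\gamma^2$. The claim follows from the quantitative form \eqref{eq:Gain} of Theorem~\ref{the:General}, applied with $\sigma=1$ and $\eta=\gamma^2$.
\end{proof}

The gain here is of third order in $\delta$, which is consistent with the second-order converse for this channel in \cite{WeightedSum}.

\subsection{An open set of binary channels}
\label{sec:Open}

\begin{theorem}
\label{the:Open}
The conclusions of Theorems~\ref{the:Binary} and \ref{the:SecondOrder} hold on a nonempty open subset of the four-dimensional space of channels with binary inputs and a binary output.
\end{theorem}
\begin{proof}
Fix $0<\theta<1$. All entries of $S_\theta$ are positive, so that $I(P)$ is jointly smooth in the channel and the input law, for channels near $S_\theta$. A unique interior maximum with a negative definite Hessian persists under small smooth perturbations. By Proposition~\ref{the:SwitchRegular}, all channels near $S_\theta$ are therefore regular. They have inner points by Propositions~\ref{the:Confounded} and \ref{the:Gamma}.
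\end{proof}

\section{Proofs}
\label{sec:Proofs}

The upper bound on $\ELH$ is proved first. After some preparations, we then prove the lower bounds on $E$, and finally the upper bound on $\bar E$ and the exact formulas.

\subsection{Proof of Proposition~\ref{the:LH}}
\label{sec:ProofLH}

We bound $E^{(3)}$. Condition on a value of $U$, let $p,q$ be the conditional input laws, and restrict the input alphabets to their supports. Let $\Delta$ be the set of laws $Q$ of $(X,Y,Z)$ that vanish wherever $W$ does. On $\Delta$, define the convex continuous functions
\[
 \mathcal A(Q)=D(Q\|pqW), \qquad \mathcal B(Q)=D(Q\|p\otimes q\otimes Q_Z).
\]
If $Q_X=p$ and $Q_Y=q$, then $\mathcal A(Q)$ is the contribution of this value of $U$ to $A(Q)$, and $\mathcal B(Q)=I_Q(X;Y)+I_Q(X,Y;Z)$.

Write $t_+=\max_\rho\rho t$, and exchange the minimum in $E^{(3)}$ with the maximum over $\rho$ by the minimax theorem. For fixed $\rho$, the minimisation separates over the values of $U$. It therefore suffices to prove that
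\begin{equation}
 \label{eq:Dual}
 \min\{\mathcal A(Q)+\rho\mathcal B(Q)\colon Q\in\Delta,\ Q_X=p,\ Q_Y=q\}\le F(\rho).
\end{equation}
By the minimax theorem again, the left side is the supremum over functions $a,b$ of
\begin{equation}
 \label{eq:Lagrange}
 \min_{Q\in\Delta}\Big\{\mathcal A(Q)+\rho\mathcal B(Q)-(1+\rho)(\Ex_Q-\Ex_{p\otimes q})\big[a(X)+b(Y)\big]\Big\}.
\end{equation}
Adding constants to $a,b$, we may assume that $P'=pe^a\otimes qe^b$ is an input law. Then $\Ex_pa\le0$ and $\Ex_qb\le0$ by Jensen's inequality. The expression in braces is therefore at most
\[
 D(Q\|P'W)+\rho D(Q\|P'\otimes Q_Z).
\]
Put $s(z)=\sum_{x,y}P'(x,y)W(z|x,y)^{1/(1+\rho)}$, and choose $Q$ proportional to
\[
 P'(x,y)\,W(z|x,y)^{1/(1+\rho)}\,s(z)^\rho.
\]
Then $Q_Z$ is proportional to $s^{1+\rho}$, and substitution shows that the above sum of divergences equals $-\log\sum_zs(z)^{1+\rho}=G(\rho,P')\le F(\rho)$. This proves \eqref{eq:Dual}. \qed

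\subsection{Three lemmas}

The first lemma describes single-letter codes.

\begin{lemma}
\label{the:Single}
Let $W$ be regular with $V^*>0$, and let $P_\rho$ maximise $G(\rho,\cdot)$. As $\rho\downarrow0$,
\[
 |P_\rho-P^*|=O(\rho), \qquad F(\rho)=\rho C-\tfrac12\rho^2V^*+O(\rho^3).
\]
As $\delta\downarrow0$, we have $E_*(R)=(1+o(1))\,\delta^2/(2V^*)$, and the maximum defining $E_*(R)$ is attained at $\rho=(1+o(1))\,\delta/V^*$.
\end{lemma}
\begin{proof}
Concavity in $\rho$ gives
\[
 \rho I(P_\rho)\ge G(\rho,P_\rho)\ge G(\rho,P^*)=\rho C-O(\rho^2).
\]
Hence $P_\rho\to P^*$ by \eqref{eq:Regular}. Inserting \eqref{eq:Taylor} into $G(\rho,P_\rho)\ge G(\rho,P^*)$, and using the smoothness of $V$ and $K$ near $P^*$, we find that
\[
 \kappa_0|P_\rho-P^*|^2\le C-I(P_\rho)=O(\rho\,|P_\rho-P^*|).
\]
This proves the first claim, and the second follows from \eqref{eq:Taylor}. The ratio $F(\rho)/\rho$ is nonincreasing, because this is true for each of the concave functions $G(\cdot,P)$. The last claims now follow from Lemma~\ref{the:Legendre}.
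\end{proof}

The second lemma converts a multi-letter input law into an exponent.

\begin{lemma}
\label{the:Multi}
Let $R_1^\circ+R_2^\circ=C$. Suppose that an input law $P$ of $W^{\otimes L}$ satisfies $I(P)=LC$, $V(P)=LV'>0$, and $I_j(P)>LR_j^\circ$ for $j=1,2$. Then near $R^\circ$,
\[
 E\ge\max_\rho\Big(\frac{G(\rho,P)}L-\rho R\Big)=(1+o(1))\frac{\delta^2}{2V'}.
\]
\end{lemma}
\begin{proof}
The asymptotic formula follows from \eqref{eq:Taylor} and Lemma~\ref{the:Legendre}. For a small $\rho_0>0$, we have $G_j(\rho_0,P)>L\rho_0R_j^\circ$ for both $j$. The terms of \eqref{eq:Gallager} involving $G_1$ and $G_2$ are therefore bounded away from zero near $R^\circ$. The first term tends to zero, and so it is the smallest.
\end{proof}

The third lemma concerns correlated pairs of letters. Let $W$ be regular, and let $f,g$ satisfy \eqref{eq:Confounded}. For $P=p\otimes q$ near $P^*$ and small $r,t$, let $P[r,t]$ be the input law of $W^{\otimes2}$ under which $(X,X')$ and $(Y,Y')$ are independent with laws
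\begin{equation}
 \label{eq:TwoLetter}
 \begin{aligned}
 &p(x)p(x')+r\,(p^*f)(x)\,(p^*f)(x'),\\
 &q(y)q(y')-t\,(q^*g)(y)\,(q^*g)(y').
 \end{aligned}
\end{equation}
These are probability laws with full support. Each of the two letters has input law $P$. Summing against the channel shows that the output pair has law
\begin{equation}
 \label{eq:TwoOutput}
 P_Z\otimes P_Z+r\,\mu_1\otimes\mu_1-t\,\mu_2\otimes\mu_2-rt\,(P_Z^*\psi)\otimes(P_Z^*\psi),
\end{equation}
where
\[
 \mu_1(z)=\sum_{x,y}(p^*f)(x)q(y)W(z|x,y), \qquad
 \mu_2(z)=\sum_{x,y}p(x)(q^*g)(y)W(z|x,y).
\]
For $P=P^*$, condition \eqref{eq:Confounded} says that $\mu_1=\mu_2=P_Z^*\phi$.

\begin{lemma}
\label{the:Covariance}
Let $i,i'$ be the single-letter information densities of $P^*$, evaluated at the two letters. Under $P^*[r,t]$,
\[
 \Var(i+i')=2V^*-2rt\gamma^2.
\]
\end{lemma}
\begin{proof}
Each of $i,i'$ has mean $C$ and variance $V^*$. The outputs are conditionally independent given the inputs. By \eqref{eq:TwoLetter}, the mean of $ii'$ is therefore
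\[
 C^2+r\big(\Ex[f(X)d(X,Y)]\big)^2-t\big(\Ex[g(Y)d(X,Y)]\big)^2-rt\gamma^2.
\]
The two middle terms vanish by \eqref{eq:KKT}.
\end{proof}

\subsection{Proof of Theorem~\ref{the:General}}
\label{sec:ProofGeneral}

Write $\sigma^2=\Ex\psi(Z)^2$. We will show that for every fixed $\eta>0$, near $R^\circ$,
\begin{equation}
 \label{eq:Gain}
 E\ge E_*(R)+\Big(\frac{\eta\gamma^2}2-\frac{\eta^2\sigma^4}4+o(1)\Big)\Big(\frac\delta{V^*}\Big)^3.
\end{equation}
The theorem then follows from Propositions~\ref{the:LH} and \ref{the:Gamma} by choosing $\eta$ small. Let $\rho\downarrow0$, put $r=\sqrt{\eta\rho}$, and consider the input law $P_\rho[r,r]$.

(i) \emph{Loss of mutual information.}
The laws of the individual letters do not depend on $r$. Hence
\[
 I(P_\rho[r,r])-I(P_\rho[0,0])=-I(Z;Z').
\]
By Lemma~\ref{the:Single}, $\mu_1-\mu_2=O(\rho)$. According to \eqref{eq:TwoOutput}, the density of the output pair with respect to the product of its marginals is therefore
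\[
 1-\eta\rho\,\psi(z)\psi(z')+O(\rho^{3/2}).
\]
Expanding the relative entropy to second order gives
\begin{equation}
 \label{eq:Loss}
 I(Z;Z')=\tfrac12\eta^2\sigma^4\rho^2+o(\rho^2).
\end{equation}

(ii) \emph{Reduction of variance.}
By \eqref{eq:TwoOutput}, the information density of $P^*[r,r]$ is
\[
 i+i'-\log\big(1-r^2\psi(Z)\psi(Z')\big)=i+i'+r^2\psi(Z)\psi(Z')+O(r^4).
\]
For $r=0$, the two letters are independent and $\psi$ is centred, so that $i+i'$ and $\psi(Z)\psi(Z')$ are uncorrelated. Their covariance under $P^*[r,r]$ is thus $O(r)$. Together with Lemma~\ref{the:Covariance}, this gives
\[
 V(P^*[r,r])=2V^*-2r^2\gamma^2+O(r^3).
\]
The function $(P,r)\mapsto V(P[r,r])-V(P[0,0])$ is smooth and vanishes at $r=0$. Replacing $P^*$ by $P_\rho$ therefore changes it by $O(r\rho)$, and
\begin{equation}
 \label{eq:Reduction}
 V(P_\rho[r,r])-V(P_\rho[0,0])=-2\eta\gamma^2\rho+o(\rho).
\end{equation}

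(iii) \emph{Comparison of exponents.}
Additivity gives $G(\rho,P_\rho[0,0])=2F(\rho)$. Apply \eqref{eq:Taylor} to $P_\rho[r,r]$ and to $P_\rho[0,0]$. The two remainders differ by $O(\rho^3r)$. By \eqref{eq:Loss} and \eqref{eq:Reduction},
\begin{equation}
 \label{eq:Superadditive}
 G(\rho,P_\rho[r,r])=2F(\rho)+\big(\eta\gamma^2-\tfrac12\eta^2\sigma^4+o(1)\big)\rho^3.
\end{equation}
Now let $\rho$ attain the maximum defining $E_*(R)$, so that $\rho=(1+o(1))\,\delta/V^*$ by Lemma~\ref{the:Single}. We use \eqref{eq:Gallager} with $L=2$ and the input law $P_\rho[r,r]$. By \eqref{eq:Superadditive}, its first term is at least the right side of \eqref{eq:Gain}.

For the other terms, fix $\rho_0>0$ such that $G_j(\rho_0,P^*)>\rho_0R_j^\circ$ for both $j$. Since $P_\rho[r,r]\to P^*[0,0]$, these terms are bounded away from zero near $R^\circ$. The right side of \eqref{eq:Gain} tends to zero, and so \eqref{eq:Gain} follows. \qed

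\subsection{Proof of Theorems~\ref{the:Binary} and \ref{the:SecondOrder}}
\label{sec:ProofBinary}

\begin{proof}[Proof of Theorem~\ref{the:Binary}]
By Propositions~\ref{the:Confounded} and \ref{the:Gamma}, there is a pair $f,g$ satisfying \eqref{eq:Confounded}, with $\gamma>0$ and $\phi\ne0$. The centred functions of a binary output form a one-dimensional space. Hence $\psi=\lambda\phi$ for some $\lambda\in\mathbb R$. For small $r>0$, put
\[
 t=\frac r{1+\lambda^2r}, \qquad\text{so that}\qquad r-t-\lambda^2rt=0.
\]
By \eqref{eq:TwoOutput}, the output law of $P=P^*[r,t]$ is then exactly $P_Z^*\otimes P_Z^*$. Its information density is $i+i'$, and Lemma~\ref{the:Covariance} gives
\[
 I(P)=2C, \qquad V(P)=2V', \qquad V'=V^*-rt\gamma^2<V^*.
\]
By continuity, we may fix $r$ so small that $V'>0$ and $I_j(P)>2R_j^\circ$ for both $j$. Lemma~\ref{the:Multi} now gives the lower bound on $E$. The upper bound on $\ELH$ follows from Proposition~\ref{the:LH} and Lemma~\ref{the:Single}.
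\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:SecondOrder}]
We use the following form of Feinstein's lemma \cite{Han}. For any channel and input law, let $\imath$ be the information density, and let $\imath_1=\log(W/P_{Z|Y})$ and $\imath_2=\log(W/P_{Z|X})$. Then for every $\tau>0$, there is a code for one use of the channel with error probability at most
\[
 \Pr\big(\imath\le\log(M_1M_2)+\tau\big)+\sum_{j=1,2}\Pr(\imath_j\le\log M_j+\tau)+3e^{-\tau}.
\]
Apply this with $\tau=\log n$ to $\lfloor n/2\rfloor$ independent copies of the two-letter input law $P$ constructed above. Here $\log(M_1M_2)=nC-a\sqrt n+o(1)$. By the central limit theorem, the first probability tends to $\Phi(-a/\sqrt{V'})<\epsilon$. The other two tend to zero by the law of large numbers, because $I_j(P)>2R_j^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:Converse}}
\label{sec:ProofConverse}

For $0<u\le\theta$, let $D_u$ be the relative entropy of the law $(\frac{1+u}2,\frac{1-u}2)$ with respect to $(\frac{1+\theta}2,\frac{1-\theta}2)$. Put
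\[
 \kappa_1=\min\Big\{\frac\theta2,\ \frac{(3/4-\log2)\,\theta^2}{8wJ'(\theta)}\Big\}>0.
\]
We will prove that
\begin{equation}
 \label{eq:ConverseGoal}
 \bar E\le wD_\vartheta \qquad\text{whenever } \theta-\kappa_1\le\vartheta<\theta \text{ and } R>wJ(\vartheta).
\end{equation}
For the BSC, $E_B(J(\vartheta))=D_\vartheta$ for all $\vartheta<\theta$ close enough to $\theta$ \cite[Section 5.6]{Gallager68}. The theorem therefore follows from \eqref{eq:ConverseGoal} by letting $wJ(\vartheta)$ increase to $R$.

(i) \emph{Choosing a test channel.}
For $s\in[-1,1]$, define $u=u(s)=\min\{\theta,\vartheta+\kappa_1s_+\}$. We claim that
\begin{align}
 \label{eq:TestRate}
 (w+\tfrac s2)J(u)-\tfrac38u^2s_+&\le wJ(\vartheta),\\
 \label{eq:TestCost}
 (w+\tfrac s2)D_u&\le wD_\vartheta.
\end{align}
Both are clear for $s\le0$. Let $s>0$. Convexity gives $J(u)-J(\vartheta)\le J'(\theta)\kappa_1s$. On the other hand, \eqref{eq:J} and $u\ge\theta/2$ give
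\[
 \tfrac s2J(u)-\tfrac38u^2s\le-\tfrac s8\big(\tfrac34-\log2\big)\theta^2.
\]
By the choice of $\kappa_1$, these two bounds imply \eqref{eq:TestRate}. Next, $D_u$ is convex in $u$ and $D_\theta=0$. Since $\theta-\vartheta\le\kappa_1$,
\[
 D_u\le\frac{\theta-u}{\theta-\vartheta}D_\vartheta\le(1-s)D_\vartheta.
\]
Because $w+\frac s2\le w(1+s)$, this implies \eqref{eq:TestCost}.

(ii) \emph{Splitting a codebook.}
Fix a code of length $n$. For a pair of messages, let $x,y\in\{-1,1\}^n$ denote the inputs to the switch. Let $z\in\{-1,1\}^n$ denote the outputs of the switch. Let $\Sigma$ be the average of $xx^{\mathsf T}$ over the messages of the first user, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $\Sigma$ with eigenvalues larger than $\sqrt n$. The trace of $\Sigma$ is $n$, so that $\Pi$ has rank $\ell\le\sqrt n$.

For each fixed $y$, the average of $\langle x-\Pi x,y\rangle^2$ over the first message is at most $\sqrt n\,|y|^2=n^{3/2}$. The two messages are independent. By Markov's inequality, at least three quarters of the message pairs therefore satisfy
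\begin{equation}
 \label{eq:Good}
 |\langle x,y\rangle-\langle\Pi x,\Pi y\rangle|\le2n^{3/4}.
\end{equation}

(iii) \emph{A reference measure.}
Let $\nu_0$ be the uniform law on all output sequences, and define a measure $\nu$ by
\[
 \frac{d\nu}{d\nu_0}=2^{-\ell}\exp\big(\tfrac38|\Pi z|^2\big).
\]
If $\xi$ is a standard normal vector in $\mathbb R^n$, then the inequality $\cosh h\le e^{h^2/2}$ gives
\[
 \int e^{\frac38|\Pi z|^2}d\nu_0
 =\Ex\int e^{\frac{\sqrt3}2\langle\Pi\xi,z\rangle}d\nu_0
 \le\Ex\, e^{\frac38|\Pi\xi|^2}=2^\ell.
\]
Hence $\nu$ has total mass at most one. The decoding sets are disjoint, so that at least three quarters of the message pairs have a decoding set $\mathcal D$ with
\begin{equation}
 \label{eq:Small}
 \nu(\mathcal D)\le4e^{-nR}.
\end{equation}
At least half of the message pairs satisfy both \eqref{eq:Good} and \eqref{eq:Small}.

(iv) \emph{Change of measure.}
Fix such a pair. Put $s=\langle x,y\rangle/n$ and $u=u(s)$. Let $\Lambda_\theta$ be the law of the output sequence for this pair, and let $\Lambda_u$ be the same law with $\theta$ replaced by $u$.

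Under both laws, the output bits are independent. Exactly $n(w+\frac s2)$ of them are outputs of a BSC: those of the switch at positions where $x$ and $y$ agree, and those of the adder if it is present. The remaining bits are uniform. Under $\Lambda_u$, the variables $\log(\Lambda_u/\nu_0)$ and $\log(\Lambda_u/\Lambda_\theta)$ are therefore sums of independent terms, bounded by a constant depending only on $\theta$. Their means are
\[
 n(w+\tfrac s2)J(u) \qquad\text{and}\qquad n(w+\tfrac s2)D_u.
\]
Furthermore, $z$ has mean $m=u(x+y)/2$ under $\Lambda_u$, and
\[
 |\Pi z|^2\ge|\Pi m|^2+2\langle\Pi m,z-m\rangle.
\]
The last term has mean zero and variance at most $4n$. By \eqref{eq:Good},
\[
 |\Pi m|^2\ge u^2\langle\Pi x,\Pi y\rangle_+\ge u^2ns_+-2n^{3/4}.
\]

Fix $0<\zeta<R-wJ(\vartheta)$. Let $\Omega$ be the set of output sequences on which
\[
 \log\frac{\Lambda_u}\nu\le n(wJ(\vartheta)+\zeta)
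 \qquad\text{and}\qquad
 \log\frac{\Lambda_u}{\Lambda_\theta}\le n(wD_\vartheta+\zeta).
\]
Chebyshev's inequality, the bound $\ell\le\sqrt n$, and \eqref{eq:TestRate}--\eqref{eq:TestCost} show that $\Lambda_u(\Omega)\to1$, uniformly over codes and over the selected message pairs. By \eqref{eq:Small},
\[
 \Lambda_u(\Omega\cap\mathcal D)\le4e^{n(wJ(\vartheta)+\zeta-R)}\to0.
\]
For large $n$, it follows that $\Lambda_u(\Omega\setminus\mathcal D)\ge\frac12$, and hence that
\[
 \Lambda_\theta(\mathcal D^c)\ge\tfrac12e^{-n(wD_\vartheta+\zeta)}.
\]
This holds for at least half of the message pairs. Therefore $\bar E\le wD_\vartheta+\zeta$, and letting $\zeta\downarrow0$ proves \eqref{eq:ConverseGoal}. \qed

\subsection{Proof of Theorems~\ref{the:Switch} and \ref{the:Exact}}
\label{sec:ProofExact}

\begin{lemma}
\label{the:Pair}
The input law \eqref{eq:Pair} for $S_\theta^{\otimes2}$ has $G(\rho)=e(\rho)$, $I=c$, $V=v$, and $I_1=I_2=c/2$.
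\end{lemma}
\begin{proof}
Given $a,b$, the two outputs are independent with means $\theta\frac{a+b}2$ and $\theta\frac{a-b}2$. One of them is thus a BSC output and the other is uniform. The position of the BSC and its input sign are independent and uniform. For every output pair, the inner sum in the definition of $G$ therefore equals
\[
 2^{-\frac1{1+\rho}}\cdot\frac12\Big[\Big(\frac{1+\theta}2\Big)^{\frac1{1+\rho}}+\Big(\frac{1-\theta}2\Big)^{\frac1{1+\rho}}\Big].
\]
Raising this to the power $1+\rho$ and summing over the four output pairs gives $G(\rho)=e(\rho)$. By \eqref{eq:Taylor}, $I=c$ and $V=v$.

The output pair is uniform. Given $b$, its density with respect to the uniform law is $1+\theta b(z-z')/2$, which has relative entropy $c/2$. Hence $I_1=c-c/2$. Given $a$, the density is $1+\theta a(z+z')/2$, and $I_2=c/2$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Switch}]
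For an odd integer $L=2k+1$, let $P$ be the input law of $S_\theta^{\otimes L}$ consisting of $k$ independent blocks \eqref{eq:Pair} and one independent uniform letter. By Lemma~\ref{the:Pair} and Proposition~\ref{the:SwitchRegular},
\[
 I(P)=\frac{Lc}2, \qquad V(P)=\frac{Lv}2+\frac{c^2}4, \qquad I_j(P)>\frac{Lc}4.
\]
Lemma~\ref{the:Multi} gives $\liminf E/\delta^2\ge(v+c^2/(2L))^{-1}$. Letting $L\to\infty$ gives $\liminf E/\delta^2\ge1/v$. Conversely, Theorem~\ref{the:Converse} and Lemma~\ref{the:Legendre} give
\[
 \bar E\le\tfrac12E_B(c-2\delta)=(1+o(1))\,\delta^2/v.
\]
The bound on $\ELH$ follows from Propositions~\ref{the:LH} and \ref{the:SwitchRegular} and Lemma~\ref{the:Single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Exact}]
Under uniform inputs, $A_\theta$ has $G(\rho)=e(\rho)$ and $I_1=I_2=c$. For two uses of $W$, feed the switch with \eqref{eq:Pair} and the adder with independent uniform signs. By Lemma~\ref{the:Pair}, this input law has $G(\rho)=3e(\rho)$ and $I_j=5c/2>2R_j^\circ$. Lemma~\ref{the:Multi} shows that near $R^\circ$,
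\[
 E\ge\max_\rho\big(\tfrac32e(\rho)-\rho R\big)=\tfrac32E_B(\tfrac23R)=(1+o(1))\frac{\delta^2}{3v}.
\]
Together with Theorem~\ref{the:Converse}, this proves \eqref{eq:Exact}.

It remains to bound $\ELH$. Let $P$ be any input law of $W$. The two input components of a user may be dependent, but the marginal $P'$ on the inputs of the switch is an input law of $S_\theta$. For outputs $z$ of the switch and $z'$ of the adder, let $s(z,z')$ be the inner sum in the definition of $G(\rho,P)$. By convexity,
\[
 \sum_{z'}s(z,z')^{1+\rho}\ge2^{-\rho}\Big(\sum_{z'}s(z,z')\Big)^{1+\rho}
 =e^{-e(\rho)}\Big(\sum_{x,y}P'(x,y)S_\theta(z|x,y)^{\frac1{1+\rho}}\Big)^{1+\rho}.
\]
The equality holds because $\sum_{z'}A_\theta(z'|\cdot,\cdot)^{1/(1+\rho)}$ does not depend on the inputs. Summing over $z$ gives $F(\rho)\le F_S(\rho)+e(\rho)$, where $F_S$ is the function $F$ of the switch. By Lemma~\ref{the:Single} and Proposition~\ref{the:SwitchRegular},
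\[
 F_S(\rho)+e(\rho)=\frac{3c}2\rho-\frac12\Big(\frac{3v}2+\frac{c^2}4\Big)\rho^2+O(\rho^3).
\]
The claim now follows from Proposition~\ref{the:LH} and Lemma~\ref{the:Legendre}.
\end{proof}

\section{Conclusions}
\label{sec:Conclusions}

The high-rate optimality of single-letter random coding does not carry over from one sender to two. The reason is that the information conveyed by a pair of codewords depends on their joint type. When the users are confounded, they can reduce the fluctuations of the joint type by using opposite correlations, which the receiver cannot see to first order. The resulting gain is at least of third order in the distance from capacity. For binary outputs it changes the leading constant of the reliability function and the second-order coding rate.

The reliability function of a general MAC is not determined here. In particular, for the binary adder channel we have only improved the lower bound, and for the random switch the leading constant has been found only at the midpoint of the sum-rate face. We have also not shown that confounding is necessary for a gain. A natural next question is whether correlations over a bounded number of letters always suffice near capacity, as they do in Theorem~\ref{the:Exact}.

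\appendix

\section{An elementary optimisation}

\begin{lemma}
\label{the:Legendre}
Let $H\colon[0,1]\to\mathbb R$ be continuous, with $H(\rho)/\rho$ nonincreasing on $(0,1]$. Suppose that $H(\rho)=C\rho-\frac12V\rho^2+o(\rho^2)$ as $\rho\downarrow0$, where $V>0$. Then as $\delta\downarrow0$,
\[
 \max_\rho\big(H(\rho)-\rho(C-\delta)\big)=(1+o(1))\frac{\delta^2}{2V},
\]
and every maximiser equals $(1+o(1))\,\delta/V$.
\end{lemma}
\begin{proof}
The function $H(\rho)/\rho-C+\delta$ is nonincreasing, and it equals $-\delta/2+o(\delta)<0$ at $\rho=3\delta/V$. The objective vanishes at $\rho=0$, so that all maximisers lie in $[0,3\delta/V]$. With $\rho=x\delta$, the objective equals $\delta^2(x-\frac12Vx^2+o(1))$, uniformly over $x\in[0,3/V]$. The limiting quadratic has the unique maximiser $1/V$ and the maximum $1/(2V)$.
\end{proof}

\end{document}
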